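# A short proof that parabolic molecules are almost orthogonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohs and Kutyniok proved that the inner product of two parabolic molecules decays polynomially in their index distance. We give a one-page proof, consisting of a linear change of variables, integration by parts, and a pointwise inequality. It works under weaker hypotheses. Decay of order $N$ requires only $2N-\frac34$ almost vanishing moments, rather than more than $4N-\frac54$, and this number is optimal. A short supplement covers the small exponents $N\le\frac14$.

## 1. Statement and background

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$. Let

$$
D_a=\begin{pmatrix}a&0\\0&\sqrt a\end{pmatrix},\qquad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
$$

Fix an integer $R\ge0$ and real numbers $M,N_1,N_2\ge0$. For $a\ge1$ and $\xi\in\mathbb R^2$, put

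$$
h_a(\xi)=a^{-1}+|\xi_1|+a^{-1/2}|\xi_2|,\qquad
w_a(\xi)=\min(1,h_a(\xi))^M\langle\xi\rangle^{-N_1}\langle\xi_2\rangle^{-N_2}.
$$

Each index $\lambda$ carries a scale $s_\lambda\ge0$, an angle $\theta_\lambda$ and a position $x_\lambda\in\mathbb R^2$. A family $(m_\lambda)$ in $L^2(\mathbb R^2)$ is a *system of parabolic molecules of order $(R,M,N_1,N_2)$* if, with $a=2^{s_\lambda}$,

$$
m_\lambda(x)=a^{3/4}f_\lambda\big(D_aR_{\theta_\lambda}(x-x_\lambda)\big),
\qquad |\partial^\beta\hat f_\lambda|\le C\,w_a\quad\text{for }|\beta|\le R,
$$

where $C$ is independent of $\lambda$. The *index distance* is

$$
\omega(\lambda,\mu)=2^{|s_\lambda-s_\mu|}\Big(1+2^{\min(s_\lambda,s_\mu)}\big(|\theta_\lambda-\theta_\mu|_\pi^2+|x_\lambda-x_\mu|^2+|e_\lambda\cdot(x_\lambda-x_\mu)|\big)\Big).
$$

Here $|\theta|_\pi=\operatorname{dist}(\theta,\pi\mathbb Z)$, and $e_\lambda=R_{-\theta_\lambda}(1,0)^\top$ is the direction of the short axis of $m_\lambda$. Constants implied by $\lesssim$ depend only on $C$, the order, and the exponent $N$ below.

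**Theorem 1** (Grohs–Kutyniok [4, Theorem 2.9]). *Let $N>0$. Let $(m_\lambda)$ and $(p_\mu)$ be systems of parabolic molecules of order $(R,M,N_1,N_2)$ with*

$$
R\ge2N,\qquad M>4N-\tfrac54,\qquad N_1\ge2N+\tfrac34,\qquad N_2\ge2N,
$$

*and with $N_1+N_2>1$, which is automatic for $N>\frac1{16}$. Then*

$$
|\langle m_\lambda,p_\mu\rangle|\lesssim\omega(\lambda,\mu)^{-N}.\tag{$*$}
$$

This statement makes three points of [4] precise. Section 4 shows that $(*)$ fails if any one of them is dropped.

- Angles are compared modulo $\pi$, as prescribed in [4, Remark 2.6].
- The vector $e_\lambda$ is printed in [4] as $(\cos\theta_\lambda,\sin\theta_\lambda)^\top$. This sign slip does not show in the proof there, which takes $\theta_\lambda=0$. We use the consistent convention of [2].
- No range for $N$ is specified in [4]. For $N\le\frac1{16}$, the condition $N_1+N_2>1$ is needed just to keep the molecules bounded in $L^2$.

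### Previous work

The index distance goes back to Smith [8]. Candès and Demanet [1, Lemma 2.3] proved almost orthogonality for curvelet molecules, which have infinitely many almost vanishing moments. For related results on shearlet, curvelet-type and continuous molecules, see [5, 7, 6].

The proof in [4] adapts that of [1] to finite orders and uses six lemmas. It passes to polar coordinates and decouples radius from angle in three cases. It splits the angular integral into nine pieces and the radial integral into four. It then controls, by induction, the powers of a specially designed second-order differential operator. As written, it treats integer $N$.

Grohs, Keiper, Kutyniok and Schäfer [3, Theorem 4.2] extended this method to other scaling laws, and Flinth and Schäfer [2, Theorem 2.5] extended it to higher dimensions. For planar parabolic molecules, the hypotheses of [2] are the weakest that I know in the literature:

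$$
N\in\{1,2,\dots\},\qquad R\ge2N,\qquad M>3N-\tfrac54,\qquad N_1\ge N+\tfrac34,\qquad N_2\ge2N.\tag{1}
$$

### What is new

**Theorem 2.** *For every real $N\ge\frac38$, the estimate $(*)$ holds if*

$$
R\ge2N,\qquad M\ge2N-\tfrac34,\qquad N_1>2N+\tfrac12,\qquad N_2\ge0.
$$

Theorem 2 contains Theorem 1 for all $N>\frac14$, and hence for every exponent used in [4]. Indeed, for $N\ge\frac38$ we have $4N-\frac54\ge2N-\frac34$. For $\frac14<N<\frac38$ we have $R\ge1$ and $N_1>\frac54$, so Theorem 2 applies with exponent $\frac38$. This suffices because $\omega\ge1$.

Section 2 is the complete proof of Theorem 2. Section 3 varies its last step to cover both the remaining range $N\le\frac14$ and the hypotheses (1). Section 4 shows that our conditions on $R$ and $M$ are necessary.

As in [1, 4], decay in position comes from integration by parts, and decay in scale and angle comes from small frequency overlap. The idea of trading moments for angular decay appears in [4, Lemma 5.3]. The simplification has two sources:

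1. In the coordinates of the coarser molecule, ordinary partial derivatives replace the special differential operator.
2. Scale and angle combine into a single number $K$, which can be extracted from the overlap integrand *pointwise*. Polar coordinates, convolution estimates and decompositions of the domain are then unnecessary.

No result from the cited papers is used.

## 2. Proof of Theorem 2

Let $f$ and $g$ be the generators of $m_\lambda$ and $p_\mu$, and let $a=2^{s_\lambda}$, $b=2^{s_\mu}$. We prove $(*)$ with $\Omega=\max(\omega(\lambda,\mu),\omega(\mu,\lambda))$ in place of $\omega(\lambda,\mu)$. By symmetry we may then assume $a\le b$. Put

$$
\rho=\frac ba,\qquad \theta=\theta_\mu-\theta_\lambda,\qquad
\tau=\sqrt{\cos^2\theta+a\sin^2\theta}\ \ge1,\qquad K=\sqrt\rho\,\tau,
$$

and let $z=x_\mu-x_\lambda$ and $y=D_aR_{\theta_\lambda}z$.

**Step 1: change variables.** We have $\hat m_\lambda(\zeta)=a^{-3/4}\hat f(D_a^{-1}R_{\theta_\lambda}\zeta)e^{-2\pi ix_\lambda\cdot\zeta}$, and likewise for $p_\mu$. Plancherel's theorem and the substitution $\xi=D_a^{-1}R_{\theta_\lambda}\zeta$ give

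$$
\langle m_\lambda,p_\mu\rangle=\rho^{-3/4}\int\hat f(\xi)\,\overline{\hat g(T\xi)}\,e^{2\pi iy\cdot\xi}\,d\xi,\tag{2}
$$

where

$$
T=D_b^{-1}R_\theta D_a=
\begin{pmatrix}\rho^{-1}\cos\theta&-\rho^{-1}a^{-1/2}\sin\theta\\ \rho^{-1/2}a^{1/2}\sin\theta&\rho^{-1/2}\cos\theta\end{pmatrix}.
$$

From now on write $\eta=T\xi$. The second row of $T$ has length $\tau/\sqrt\rho$, and the first row is no longer. In particular, all entries of $T$ are at most $\tau$ in modulus, and

$$
\rho\,\eta_2=K\,u\cdot\xi\quad\text{for a unit vector }u\text{ independent of }\xi.\tag{3}
$$

**Step 2: integrate by parts.** By the product and chain rules, the derivatives of $\hat f(\xi)\overline{\hat g(T\xi)}$ of order $k\le R$ are $\lesssim\tau^kw_a(\xi)w_b(\eta)$. Set

$$
J=\rho^{-3/4}\int w_a(\xi)\,w_b(\eta)\,d\xi,
$$

which is finite by Step 4. Estimate (2) directly, and also after $R$ integrations by parts in the variable $\xi_j$ for which $|y_j|$ is largest. Since $R\ge2N$, the two bounds give

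$$
|\langle m_\lambda,p_\mu\rangle|\lesssim J\,(1+|y|/\tau)^{-2N}.
$$

Next we bound the distance. We have $a|\theta|_\pi^2\lesssim a\sin^2\theta\le\tau^2$. From $R_{\theta_\lambda}z=(y_1/a,\,y_2/\sqrt a)$ we get

$$
a|z|^2\le|y|^2,\qquad a|e_\lambda\cdot z|=|y_1|,\qquad
a|e_\mu\cdot z|=|y_1\cos\theta-\sqrt a\,y_2\sin\theta|\le\tau|y|.
$$

Hence $\Omega\lesssim\rho(\tau+|y|)^2=K^2(1+|y|/\tau)^2$. It therefore suffices to prove

$$
J\lesssim K^{-2N}.\tag{4}
$$

**Step 3: a pointwise inequality.** By definition, $D_a\xi=R_{-\theta}D_b\eta$. Comparing lengths gives $b\,h_b(\eta)\le1+2|D_b\eta|=1+2|D_a\xi|\le1+2a|\xi|$. Thus

$$
\rho\,h_b(\eta)\le1+2|\xi|.\tag{5}
$$

Comparing second coordinates gives $\sqrt a\,\xi_2=-b\eta_1\sin\theta+\sqrt b\,\eta_2\cos\theta$. Thus $\sqrt b\,|\eta_1\sin\theta|\le|\xi_2|+|\eta_2|$, and so

$$
\sqrt b\,|\sin\theta|\,h_b(\eta)\le1+|\xi_2|+2|\eta_2|.\tag{6}
$$

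Since $K\le\sqrt\rho+\sqrt b\,|\sin\theta|$ and $\rho\ge1$, adding (5) and (6) yields

$$
K\,h_b(\eta)\lesssim\langle\xi\rangle\langle\eta\rangle.\tag{7}
$$

**Step 4: integrate.** Let $L=2N-\frac34$ and $n=N_1-L$. By hypothesis, $0\le L\le M$ and $n>\frac54$. So (7) gives

$$
w_a(\xi)w_b(\eta)\le h_b(\eta)^L\langle\xi\rangle^{-N_1}\langle\eta\rangle^{-N_1}
\lesssim K^{-L}\langle\xi\rangle^{-n}\langle\eta\rangle^{-n}
\le K^{-L}\langle\xi\rangle^{-n}|\eta_2|^{-3/4}.
$$

By (3),

$$
J\lesssim K^{-L}\int\langle\xi\rangle^{-n}|\rho\eta_2|^{-3/4}\,d\xi
=K^{-2N}\int\langle\xi\rangle^{-n}|u\cdot\xi|^{-3/4}\,d\xi.
$$

The last integral is a finite constant. Indeed, for $0\le\gamma<1$ and $n+\gamma>2$, rotating $u$ to $(1,0)$ and integrating in $\xi_2$ gives

$$
\int_{\mathbb R^2}\langle\xi\rangle^{-n}|u\cdot\xi|^{-\gamma}\,d\xi
=c_n\int_{\mathbb R}\langle\xi_1\rangle^{1-n}|\xi_1|^{-\gamma}\,d\xi_1<\infty.\tag{8}
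$$

This proves (4), and with it Theorem 2. ∎

## 3. Supplement: making use of $N_2$

Step 4 discarded the factors $\langle\xi_2\rangle^{-N_2}$ and $\langle\eta_2\rangle^{-N_2}$. Keeping them gives the following refinement.

**Theorem 3.** *For every real $N\ge\frac18$, the estimate $(*)$ holds if*

$$
R\ge2N,\qquad M\ge2N-\tfrac34,\qquad N_1>N+\tfrac58,\qquad N_1+N_2>\max\big(2N+\tfrac12,\ N+\tfrac78\big).
$$

These conditions follow from (1). They also follow from the hypotheses of Theorem 1 when $\frac18\le N\le\frac14$, since $M\ge0$. When $0<N<\frac18$, the hypotheses of Theorem 1 give $R\ge1$, $N_1>\frac34$ and $N_1+N_2>1$, so Theorem 3 applies with exponent $\frac18$. Thus Theorem 1 follows for every $N>0$.

*Proof.* Steps 1–3 are unchanged, so we need only (4). Let $L=2N-\frac34\ge-\frac12$, and write $W_{r,t}(\xi)=\langle\xi\rangle^{-r}\langle\xi_2\rangle^{-t}$. Since $1\le\langle\xi_2\rangle\le\langle\xi\rangle$,

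$$
W_{r,t}\le W_{r',t'}\quad\text{if }r\ge r'\text{ and }r+t\ge r'+t'.\tag{9}
$$

Suppose $L\ge0$, and let $v=\min(1,h_b(\eta))$. By (5), $\sqrt\rho\,v\le\sqrt{\rho v}\lesssim\langle\xi\rangle^{1/2}$. Together with (6), this gives $Kv\lesssim\langle\xi\rangle^{1/2}\langle\xi_2\rangle^{1/2}\langle\eta_2\rangle$. Since $v^M\le v^L$,

$$
w_a(\xi)w_b(\eta)\lesssim K^{-L}\,W_{N_1-L/2,\,N_2-L/2}(\xi)\,W_{N_1,\,N_2-L}(\eta).
$$

Suppose instead $L<0$. Since $\det T=\rho^{-3/2}$, the entries of $T^{-1}$ have modulus at most $\rho\tau\le K^2$. Hence $1\lesssim K^2\langle\eta\rangle/\langle\xi\rangle$. Raising this to the power $-L/2$ gives

$$
w_a(\xi)w_b(\eta)\lesssim K^{-L}\,W_{N_1-L/2,\,N_2}(\xi)\,W_{N_1+L/2,\,N_2}(\eta).
$$

In both cases, the hypotheses and (9) bound the factor in $\eta$ by $W_{0,3/4}(\eta)\le|\eta_2|^{-3/4}$. The factor in $\xi$ is $W_{r,t}$ with $r>1$ and $r+t>\frac54$. By (9), it is at most $\langle\xi\rangle^{-1-2\delta}|\xi_2|^{\delta-1/4}$ for a small $\delta\in(0,\frac14)$. Therefore (3) gives

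$$
\begin{aligned}
K^{2N}J&\lesssim\int\langle\xi\rangle^{-1-2\delta}\,|\xi_2|^{\delta-1/4}\,|u\cdot\xi|^{-3/4}\,d\xi\\
&\le\int\langle\xi\rangle^{-1-2\delta}\big(|\xi_2|^{\delta-1}+|u\cdot\xi|^{\delta-1}\big)\,d\xi.
\end{aligned}
$$

This is a finite constant by (8). ∎

## 4. Sharpness

This section is not needed for the proofs above. Fix a nonzero real function $\phi\in C_c^\infty((1,2))$ and a nonnegative $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$. Put $\Phi(\xi)=\phi(\xi_1)\chi(\xi_2)$. Since $h_a\ge1$ on the support of $\Phi$, the choice $\hat f=\Phi$ generates molecules of every order, uniformly in the scale.

**Proposition 4.** *Let $N>0$. If $(*)$ holds for all pairs of systems of order $(R,M,N_1,N_2)$, then $M\ge2N-\frac34$ and $R\ge2N$.*

*Proof.* For the moment condition, let $a\to\infty$ and take $b=a^2$, $\theta=\frac\pi2$, $z=0$ and

$$
\hat f=\Phi,\qquad\hat g(\eta)=a^{-M}\chi(\eta_1)\phi(\eta_2).
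$$

On the support of $\hat g$ we have $h_b\ge1/a$, so the molecule bounds hold uniformly. Here $\rho=a$ and $T\xi=(-a^{-3/2}\xi_2,\ \xi_1)$. By (2),

$$
\langle m_\lambda,p_\mu\rangle\ge2\|\phi\|_2^2\,a^{-M-3/4}.
$$

Since $\omega(\lambda,\mu)\ge a^2$, the estimate $(*)$ forces $M+\frac34\ge2N$.

For the condition on $R$, let $k\to\infty$ and take $a=b=2$, $\theta=0$, $y=(0,k)$ and

$$
\hat f=\Phi,\qquad\hat g(\xi)=k^{-R}e^{2\pi ik\xi_2}\Phi(\xi).
$$

The molecule bounds again hold uniformly. By (2), $\langle m_\lambda,p_\mu\rangle=k^{-R}\|\Phi\|_2^2$, while $\omega(\lambda,\mu)=1+k^2$. Hence $R\ge2N$. ∎

Finally, we check that the three clarifications after Theorem 1 are necessary.

- **Angles modulo $\pi$.** Take $a=b\to\infty$, $z=0$, $\theta=\pi$, $\hat f=\Phi$ and $g(x)=f(-x)$. Then $p_\mu=m_\lambda$, so the inner product is a positive constant. The unreduced angle would give $\omega\ge\pi^2a$.

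- **The sign in $e_\lambda$.** Take $a=b\to\infty$, $\theta_\lambda=\theta_\mu=\frac\pi4$ and $z=(2a)^{-1/2}(1,1)$, so that $y=(0,1)$. With $\hat f=\Phi$ and $g=f(\cdot+y)$, again $p_\mu=m_\lambda$. The vector $(\cos\theta_\lambda,\sin\theta_\lambda)^\top$ would give $\omega\ge\sqrt a$.

- **The condition $N_1+N_2>1$.** If $N_1+N_2\le1$, the functions $\hat f_k(\xi)=\langle\xi\rangle^{-1}\chi(\xi_1/k)\chi(\xi_2/k)$ satisfy the molecule bounds at scale $a=2$, uniformly in $k\ge1$. Their $L^2$ norms tend to infinity, although $\omega(\lambda,\lambda)=1$.

## References

[1] E. J. Candès and L. Demanet, *The curvelet representation of wave propagators is optimally sparse*, Comm. Pure Appl. Math. 58 (2005). arXiv:math/0407210.

[2] A. Flinth and M. Schäfer, *Multivariate α-molecules*, J. Approx. Theory 202 (2016). arXiv:1504.06976.

[3] P. Grohs, S. Keiper, G. Kutyniok and M. Schäfer, *α-Molecules*, Appl. Comput. Harmon. Anal. 41 (2016). arXiv:1407.4424.

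[4] P. Grohs and G. Kutyniok, *Parabolic molecules*, Found. Comput. Math. 14 (2014). arXiv:1206.1958.

[5] K. Guo and D. Labate, *Representation of Fourier integral operators using shearlets*, J. Fourier Anal. Appl. 14 (2008).

[6] Ž. Kereta, *Continuous parabolic molecules*, doctoral thesis, ETH Zürich, 2016.

[7] K. N. Rasmussen and M. Nielsen, *Compactly supported curvelet-type systems*, J. Funct. Spaces Appl. (2012), Article ID 876315.

[8] H. F. Smith, *A Hardy space for Fourier integral operators*, J. Geom. Anal. 8 (1998).

Numbered statements in [1]–[4] refer to the arXiv versions.
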